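\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qz}{\mathbb{Q}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Rational modular data beyond dimension twelve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a modular datum with rational $S$-matrix and dimension at most $20$ has dimension $1$, $4$, $8$, $16$ or $18$, and that the dimension determines the fusion algebra. Negative structure constants are allowed, and the proof needs no computer. For congruence multiplication tables we settle all dimensions: the only nontrivial ones which occur in a modular datum have the fusion algebras of the quantum doubles of $\Zz/2\Zz$ and $S_3$. We also construct modular data with rational $S$-matrix in every sufficiently large dimension, and show that every positive integer divides the size of some modular datum with rational $S$- and $T$-matrices and nonnegative structure constants.
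\end{abstract}

\maketitle

\section{Introduction}

A modular datum is a representation of $\SL_2(\Zz)$, given by a symmetric matrix $S$ and a diagonal matrix $T$ of finite order, for which Verlinde's formula produces integers. Gannon \cite{G} proposed to study such pairs axiomatically. Modular tensor categories, and quantum doubles of finite groups in particular, supply many examples, but the axioms admit others.

Cuntz \cite{C} considered the case where $S$ is rational. By a computer enumeration up to dimension $12$, he found that the only nontrivial fusion algebras which occur are those of the quantum doubles of $\Zz/2\Zz$ and $S_3$. He also found an example of dimension $18$ which does not come from a quantum double, and knew of no smaller one.

Later classifications use additional properties of modular categories. Ng, Rowell and Wen \cite{NRW} treat dimensions up to $12$. Alekseyev, Bruns, Palcoux and Petrov \cite{ABPP} reach dimension $13$ for categories with integer degrees. These authors allow irrational $S$, but they require nonnegative structure constants and further conditions such as the Cauchy theorem of \cite{BNRW}. The tables of \cite{Atlas} contain examples up to dimension $22$; we know of no proof that they are complete.

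Here we keep the axioms of \cite{C} and extend the classification to dimension $20$ (Theorem \ref{main}). Exactly two further fusion algebras appear: the group ring of $(\Zz/2\Zz)^4$ and that of Cuntz's example. So this example is the smallest one which does not come from a quantum double. Since the quantum doubles of $S_4$ and $D_4$ are rational, the first seven dimensions of rational modular data are
\[ 1,\ 4,\ 8,\ 16,\ 18,\ 21,\ 22. \]
The proof rests on a description of the rows of small norm which is valid in every dimension. It borrows the idea of the principal block from Brauer's theory of group characters.

Most matrices in Cuntz's list satisfy a congruence, and he calls these congruence multiplication tables. They exist in all dimensions other than $2,3,5,6$. For this class we remove the bound on the dimension altogether: a table of dimension $n>1$ can have a $T$-matrix of finite order only if $n=4$ or $n=8$ (Theorem \ref{cmt}). Along the way we prove Conjecture 3.10 of \cite{C} and answer Questions (4) and (8) of \cite[Section 7]{C}.

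Without the congruence, large dimensions behave very differently. All but finitely many dimensions occur (Theorem \ref{cofinite}). Moreover, the size of a rational quantum double has no prime divisors other than $2$ and $3$ \cite[Section 6]{C}, and the same is true for the data of Theorem \ref{main}. This fails in general. Every prime occurs, even if $T^2=1$ and the structure constants are nonnegative (Theorem \ref{primes}). In particular the Cauchy theorem does not extend to such data; see \cite{SZ} for partial results of Cauchy type in the axiomatic setting.

We do not obtain a classification in dimension $21$ or higher. Some remaining questions are listed at the end.

\section{Modular data}

\subsection{Definition}

\begin{defi}\label{def}
A {\bf rational modular datum} of dimension $n$ is a pair of matrices $S\in\Qz^{n\times n}$, $T=\diag(t_1,\ldots,t_n)\in\mathbb{C}^{n\times n}$ such that
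\begin{enumerate}[(M1)]
\item $S$ is symmetric, $S^2=1$, and $S_{i1}>0$ for all $i$,
\item $N_{ijk}:=\sum_l S_{li}S_{lj}S_{lk}/S_{l1}\in\Zz$ for all $i,j,k$,
\item $T$ has finite order and $(ST)^3=1$.
\end{enumerate}
\end{defi}

Let $I=\{1,\ldots,n\}$ and put
\[ m_i:=1/S_{i1},\qquad w:=m_1,\qquad s_{ij}:=m_iS_{ij},\qquad g_j:=s_{1j}=w/m_j. \]
As in \cite{C}, the $m_i^2$ are the {\bf norms}, the $g_j$ are the {\bf degrees} and $w^2$ is the {\bf size}. We write $g$ for the column vector of degrees.

Under componentwise multiplication, the columns $b_j$ of $s$ satisfy $b_ib_j=\sum_kN_{ijk}b_k$. They form a $\Zz$-basis of the {\bf fusion algebra} $R$, with unit $b_1$. Hence the $s_{ij}$ are integers, and so are the $m_i$, because $m_i^2=\sum_js_{ij}^2$. The linear form
\[ \tau(f):=\sum_l f(l)/m_l^2 \]
satisfies $\tau(b_ib_j)=\delta_{ij}$ and $\tau(b_ib_jb_k)=N_{ijk}$, so $\tau(R)\subseteq\Zz$.

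Until the end of Section \ref{seccmt} we assume $n>1$. Then $|S_{ij}|<1$, and the denominator of $S_{ij}$ divides $\gcd(m_i,m_j)$. Outside the first column, a row of $S$ has at most three entries $\pm\frac12$.

Put $\theta_i:=t_i/t_1$ and $\xi:=t_1^{-3}$. The relation $STS=T^{-1}ST^{-1}$ reads
\begin{equation}\label{sts}
\sum_k S_{ik}S_{jk}\theta_k=\xi\,\bar\theta_i\bar\theta_j S_{ij}.
\end{equation}
Orthogonality and the case $j=1$ give, for $a\ne1$,
\begin{equation}\label{row}
\sum_k\frac{s_{ak}}{m_k}=0,\qquad \sum_k\frac{s_{ak}\theta_k}{m_k}=\xi\bar\theta_a .
\end{equation}

For $a\in I$, $A\subseteq I$ and a prime $p$ we use the notation
\begin{gather*}
A_m:=\{i\mid m_i=m\},\qquad n_m:=|A_m|,\qquad Q_a:=\{k\mid S_{ak}\ne0\},\\
X_p:=\{i\mid p\text{ divides }m_i\},\qquad U_p:=\{i\mid p\nmid g_i\},\\
B_p:=\{i\mid s_{ij}\equiv g_j \ (\mathrm{mod}\ p)\text{ for all }j\},\qquad
\mu(A):=\sum_{i\in A}m_i^{-2}.
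\end{gather*}
Thus $\mu(I)=1$, and $1\in Q_a$ for all $a$. We write $p^e\,\|\,w$ if $p^e$ is the exact power of $p$ in $w$.

\begin{lem}\label{bessel}
The number $w$ is even and $|U_2|$ is divisible by $4$. For $A\subseteq I$ we have $\mu(A)\le\mu(\bigcup_{a\in A}Q_a)$.
\end{lem}
\begin{proof}
The vector $b_2^2-b_2$ has even entries and $\tau(b_2^2-b_2)=1$, so some $m_l$ is even. Hence $w$ is even, and $|U_2|\equiv\sum g_i^2=w^2\equiv0 \pmod 4$.

Let $Q=\bigcup_{a\in A}Q_a$. The vectors $(S_{ak}\theta_k)_{k\in Q}$, $a\in A$, are orthonormal. By (\ref{sts}), their scalar products with $(1/m_k)_{k\in Q}$ have absolute values $1/m_a$. Now apply Bessel's inequality.
\end{proof}

\subsection{Congruences modulo a prime}

The set $B_p$ plays the role of the principal $p$-block, and the next lemma is an analogue of block orthogonality.

\begin{lem}\label{block}
If $m_a$ is a power of $p$, then $Q_a\subseteq B_p$.
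\end{lem}
\begin{proof}
The element $\prod_j(1-(b_j-g_j)^{p-1})\in R$ is congruent modulo $p$ to the indicator function of $B_p$. For large $r$, its $p^r$-th power $f$ is congruent to this function modulo $m_a^2$. Therefore
\[ \sum_{k\in B_p}s_{ak}^2\equiv\sum_kf(k)s_{ak}^2=m_a^2\,\tau(fb_a^2)\equiv0 \pmod{m_a^2}. \]
The left side is positive because $1\in B_p$. So it is the full sum $\sum_ks_{ak}^2=m_a^2$.
\end{proof}

\begin{lem}\label{twist}
Let $\Lambda$ be a subring of $\Qz$ containing the entries of $S-gg^T/w$. Then $g_i^2(\theta_i-1)^2/w$ is integral over $\Lambda$ for all $i$.
\end{lem}
\begin{proof}
The numbers $x_k:=S_{ik}-g_iS_{1k}$ lie in $\Lambda$, and (\ref{sts}) gives
\[ \sum_kx_k^2\theta_k=\xi\Bigl(\bar\theta_i^2S_{ii}-2\bar\theta_i\frac{g_i^2}{w}+\frac{g_i^2}{w}\Bigr)
=\xi\bar\theta_i^2\Bigl(x_i+\frac{g_i^2(\theta_i-1)^2}{w}\Bigr).\qedhere \]
\end{proof}

\begin{rem}\label{cyclo}
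Let $\theta\ne1$ be a root of unity. If its order is a prime power $p^j$, then $(\theta-1)^{\varphi(p^j)}$ is $p$ times a unit; otherwise $\theta-1$ is a unit. So if an integer $r>1$ divides $(\theta-1)^2$, then $r=2$, or $r=3$ and $\theta^3=1$, or $r=4$ and $\theta=-1$.
\end{rem}

\begin{prop}\label{prime}
Let $p$ be a prime and suppose that $S_{aa'}\ne0$ for some $a,a'\in A_p$, possibly equal. Then $p\le3$, $p\,\|\,w$, and $Q_c=X_p\subseteq B_p$ for all $c\in A_p$. If $p=3$, then $\theta_k^3=1$ for all $k\in X_3$.
\end{prop}
\begin{proof}
We have $a\in Q_{a'}\subseteq B_p$. Since $|s_{ak}|<p$, this implies $Q_a=U_p$. In particular $a'\in U_p$, so $p\,\|\,w$ and $X_p=U_p=Q_a\subseteq B_p$. Now every $c\in A_p$ lies in $B_p$, and $Q_c=U_p$ as before.

It follows that $wS_{ij}=g_is_{ij}\equiv g_ig_j\pmod p$ for all $i,j$, both sides being divisible by $p$ if $i\notin X_p$. By Lemma \ref{twist} for $\Lambda=\Zz_{(p)}$, the prime $p$ divides $(\theta_k-1)^2$ for all $k\in X_p$. By (\ref{sts}),
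\[ \sum_kg_k^2(\theta_k-1)=\xi w-w^2. \]
This is not divisible by $p^2$, so $\theta_k\ne1$ for some $k\in X_p$. Remark \ref{cyclo} finishes the proof.
\end{proof}

Together with Lemma \ref{bessel}, this shows that
\begin{equation}\label{large}
\mu(A_p)\le\mu(X_p\setminus A_p)\quad\text{for all primes }p\ge5.
\end{equation}

\section{Modular data with small norms}

\subsection{A unique norm}

The following is Conjecture 3.10 of \cite{C}. It is proved in \cite{C} and \cite{Si} under the assumption $|s_{ij}|\le g_j$. The argument below does not use $T$ or the rationality of $w$, so it applies to all integral Fourier matrices in the sense of \cite{C}.

\begin{prop}\label{unique}
If all norms are equal, then the columns of $s$ form an elementary abelian $2$-group. In particular, all entries of $s$ are $\pm1$.
\end{prop}
\begin{proof}
All degrees are $1$ and all norms are $n$. So $\sum_jb_j^2=nb_1$, and
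\[ \sum_j\sum_kN_{ijk}^2=\sum_j\tau(b_i^2b_j^2)=n. \]
The first entry of $b_ib_j$ shows that $\sum_kN_{ijk}=1$. Hence each of the $n$ inner sums equals $1$, and $b_ib_j$ is a column. Since $N_{ii1}=1$, we have $b_i^2=b_1$.
\end{proof}

\subsection{The norm 9}

\begin{prop}\label{nine}
Suppose that $n_3>0$. Then $3\,\|\,w$ and $Q_a=X_3\subseteq B_3$ for all $a\in A_3$. If $w=6$, then $|X_3|=6$ and $n_2>0$. If $w\ne6$, then one of the following holds:
\begin{enumerate}[\rm(i)]
\item $n_3=3$, and $L:=X_3\setminus A_3$ consists of three indices with degrees $1,c,c+1$, where $c\equiv1\pmod3$ and $3c(c+1)$ divides $w$;
\item $w=12$, and the $m_k$, $k\in X_3$, are $12,12,12,12,3,3$;
\item $w=12$, and the $m_k$, $k\in X_3$, are $12,12,12,12,6,6,6,6,3$.
\end{enumerate}
In these three cases, $\mu(\{k\in X_3\mid\theta_k\ne1\})\le\frac29$.
\end{prop}
\begin{proof}
Fix $a\in A_3$. By (\ref{row}) we have $\sum_k|s_{ak}|/m_k\ge1$. Since $\sum_k|s_{ak}|\le9$ and $w\ne9$, some $k\in Q_a$ has $m_k\in\{3,6\}$. Then $s_{ka}=m_ks_{ak}/3$ is prime to $3$. As $k\in B_3$, so is $g_a$, and therefore $3\,\|\,w$. For every $k\in Q_a$ we have $g_as_{ak}=g_ks_{ka}\equiv g_kg_a$, hence $s_{ak}\equiv g_k\pmod 3$.

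The nonzero entries of row $a$ cannot be $1,\pm2,\pm2$, because $\sum_ks_{ak}g_k=0$. So there are nine entries $\pm1$, or five entries $\pm1$ and one entry $\pm2$. In the latter case we call the position of $\pm2$ the double index; it is not $1$.

Choose $\eta=\pm1$ with $\eta\equiv w/3\pmod3$, and put $x_k:=3\eta s_{ak}/m_k$ for $k\in Q_a$. Then $x_k\equiv1\pmod 3$ in $\Zz_{(3)}$. This determines $x_k$:
\[
\begin{array}{l|rrrrc}
m_k&3&6&12&15&\cdots\\ \hline
x_k,\ k\text{ not double}&1&-1/2&1/4&-1/5&\cdots\\
x_k,\ k\text{ double}&-2&1&-1/2&2/5&\cdots
\end{array}
\]
By (\ref{row}), $\sum x_k=0$ and $\frac13\sum x_k\theta_k$ is a root of unity.

Suppose that $Q_a\cap A_3=\emptyset$. Since $\sum|x_k|\ge3$, the negative $x_k$ have sum at most $-\frac32$, so there are at least three of them. The positive ones then have sum at most $6\cdot\frac14$ or $1+2\cdot\frac14$. Thus $\sum|x_k|=3=|\sum x_k\theta_k|$, which forces $\theta_k=\pm1$ on $Q_a$. Then $\sum s_{ak}^2\theta_k$ is odd. But it vanishes by (\ref{sts}), because $S_{aa}=0$.

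So Proposition \ref{prime} applies. Divide $Q_a=X_3$ into three classes according to the cube root of unity $\theta_k$. The roots of unity in the third cyclotomic field have order dividing $6$. Hence the sums of the $x_k$ over the classes are $2,-1,-1$ or $-2,1,1$, in some order. The cardinality of a class is congruent to its sum modulo $3$.

Let $|X_3|=9$. Row $a$ is then determined by its residues modulo $3$, so $n_3=1$. One $x_k$ equals $1$ and the others lie in $[-\frac12,\frac14]$. The cardinalities are $5,2,2$ or $4,4,1$, and the values on the classes must be
\[ (1,\tfrac14,\tfrac14,\tfrac14,\tfrac14),\quad(-\tfrac12,-\tfrac12),\quad(-\tfrac12,-\tfrac12) \]
or
\[ (\tfrac14,\tfrac14,\tfrac14,\tfrac14),\quad(-\tfrac12,-\tfrac12,-\tfrac12,-\tfrac12),\quad(1). \]
This is (iii). All of $A_{12}$ lies in the class of the index $1$, which gives the bound $\frac29$.

Let $|X_3|=6$. If $w=6$, then $n_2>0$ because $\mu(X_3)<1$. Otherwise $0<|x_1|\le\frac14$. A class $\{1,k\}$ would have $|x_k|\ge\frac34$, so that $x_k$ and then $x_1$ would be integers. Hence the cardinalities are $4,1,1$, and $1$ lies in the class $C$ with four elements.

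If $C$ has sum $1$, then the double index forms a class of its own. Either all values on $C$ are $\frac14$, which is (ii), or one of them is $1$. If $C$ has sum $-2$, then one of its values is less than $-\frac12$, hence is $-2$. In all cases the two indices outside $C$ lie in $A_3$, which gives the bound $\frac29$.

Except in case (ii), $C$ therefore consists of an element of $A_3$ and three indices $1,k,l$ with $1\pm g_k\pm g_l=0$. Their degrees $1,c,c+1$ are prime to $3$ and divide $w$. As $w\ne6$, none of them equals $w/3$. This is (i).
\end{proof}

\subsection{The norm 4}

\begin{prop}\label{four}
Suppose that $n_2>0$ and $w>2$. Then $2\,\|\,w$ and $X_2=\{1,z,a,a'\}$ with $m_z=w$ and $m_a=m_{a'}=2$. The rows $a,a'$ of $s$ are $(1,-1,\pm1,\mp1)$ on $X_2$ and vanish elsewhere. Moreover $\theta_z=1$ and $\theta_{a'}=-\theta_a$.
\end{prop}
\begin{proof}
Let $a\in A_2$, so that $|Q_a|=4$. If $Q_a\cap A_2=\emptyset$, then (\ref{row}) forces $m_k=4$ on $Q_a$, so $w=4$. Then $I=Q_1\subseteq B_2$, and $Q_c=U_2=A_4$ for all $c\in A_2$. Thus $\mu(A_4)=\frac14$ and $\mu(A_2)=\frac34$, contrary to Lemma \ref{bessel}.

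By Proposition \ref{prime} we get $2\,\|\,w$ and $Q_a=X_2$. The four numbers $2/m_k$, $k\in X_2$, are reciprocals of odd integers, and a signed sum of them vanishes. Since $w>2$, we have $n_2\le2$. If $n_2=1$, then the other three $m_k$ equal $6$. This gives $w=6$, $n_3=6$ and $|X_3|=9$, contrary to Proposition \ref{nine}. So $n_2=2$, and the assertions on $X_2$ and the rows follow.

Finally, (\ref{row}) becomes
\[ 2(1-\theta_z)/w\pm(\theta_a-\theta_{a'})=2\xi\bar\theta_a. \]
The first term is an algebraic integer whose conjugates have absolute value less than $1$. So it vanishes, and $|\theta_a-\theta_{a'}|=2$.
\end{proof}

\subsection{The norm 16}

Let $E$ be the set of indices $i$ such that $4\mid m_i$ and $m_i>4$.

\begin{prop}\label{sixteen}
Suppose that $w>4$.
\begin{enumerate}[\rm(a)]
\item Let $4\,\|\,w$ and $n_4\ge4$. Then for $a\in A_4$ we have $Q_a=U_2=A_4\cup E$, and $s_{ak}$ is odd for all $k\in U_2$. Further $|U_2|\in\{8,16\}$, and $|E|\ge4$ if $|U_2|=16$.
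\item Let $8\mid w$, $|U_2|=4$ and $|E|\le8$. Then $n_4\le64\mu(U_2)+3(|E|-4)$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) For $a\in A_4$ the degree $g_a$ is odd, so $s_{ka}=m_kS_{ak}$ is odd for all $k\in B_2$. With Lemma \ref{block} we get $Q_a=B_2$. If some $k\in B_2$ had $2\,\|\,m_k$, then $S_{ka}=\pm\frac12$ for all $a\in A_4$, which is impossible as $n_4\ge4$. So $B_2\subseteq U_2$, and all nonzero $s_{ak}$ are odd. Their squares have sum $16$, hence $|B_2|\in\{8,16\}$.

If $B_2\subseteq E$, then $\mu(B_2)\le\frac{16}{144}<\mu(A_4)$, contrary to Lemma \ref{bessel}. So some $a\in A_4$ lies in $B_2$, and $U_2\subseteq Q_a=B_2$.

Now let $|U_2|=16$, so that the nonzero $s_{ak}$ are $\pm1$, and suppose that $|E|\le3$. By (\ref{row}),
\[ \sum_{k\in E}4s_{ak}/m_k=-\sum_{k\in A_4}s_{ak} \]
is an integer with the parity of $|E|$. The terms on the left have absolute value at most $\frac13$, and $1\in E$. So row $a$ restricts to $(1,-1)$ or $(1,1,1)$ on $E$. In either case there are $k\in E\setminus\{1\}$ and $\varepsilon=\pm1$ with $S_{1a}+\varepsilon S_{ka}=\frac12$ for all $a\in A_4$. Then $2=\sum_j(S_{1j}+\varepsilon S_{kj})^2\ge\frac{13}4$, which is absurd.

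(b) Here $U_2\subseteq E$. Let $a\in A_4$. For $k\in Q_a\subseteq B_2$ the number $m_kS_{ak}\equiv g_a$ is even, so $Q_a\subseteq A_4\cup E$. If no $m_k$, $k\in Q_a$, were a power of $2$, then $\mu(Q_a)\le\frac8{144}<\frac1{16}$, contrary to Lemma \ref{bessel}. Hence $a\in Q_k\subseteq B_2$ for some $k$.

So row $a$ has exactly four odd entries, in the positions $U_2$. It therefore has an odd number of entries $\pm2$. At most $3(|E|-4)$ rows $a$ have such an entry in $E\setminus U_2$. For each of the other rows, (\ref{row}) shows that $\sum_{k\in U_2}S_{ak}/m_k$ is an odd multiple of $\frac18$. By Bessel's inequality there are at most $64\mu(U_2)$ of these.
\end{proof}

\section{Dimension 1 to 20}

\begin{thm}\label{main}
A rational modular datum of dimension $n$ with $1<n\le20$ exists if and only if $n\in\{4,8,16,18\}$. Its fusion algebra, together with the distinguished basis, is determined by $n$:
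\[
\begin{array}{c|c|l|l}
n&\text{size}&\text{degrees}&\text{fusion algebra}\\ \hline
4&4&1^4&\text{quantum double of }\Zz/2\Zz\\
8&36&1^2\,2^4\,3^2&\text{quantum double of }S_3\\
16&16&1^{16}&\text{quantum double of }(\Zz/2\Zz)^2\\
18&144&1^4\,3^{12}\,4^2&\text{the example in \cite[Appendix]{C}}
\end{array}
\]
Exponents in the third column denote multiplicities.
\end{thm}

\begin{proof}
The four examples exist by \cite{C}. If $w\le4$, then all norms are equal by Proposition \ref{four}, and Proposition \ref{unique} gives the cases $n=4$ and $n=16$. So let $w\ge6$.

Put $\lambda_i:=\frac25m_i^{-2}$ on $A_5$, $\lambda_i:=\frac85m_i^{-2}$ on $X_5\setminus A_5$, and $\lambda_i:=m_i^{-2}$ elsewhere. Then (\ref{large}) gives
\begin{equation}\label{weights}
\sum_i\lambda_i\ge1,\qquad\text{and}\quad\lambda_i\le\tfrac1{49}\ \text{ unless } m_i\in\{2,3,4,6\}.
\end{equation}
We first find the degrees.

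\smallskip
\emph{Case 1: $n_2>0$.} We use Proposition \ref{four}. If $w=6$, then $n_2=n_6=2$, $n_3=4$ and $n=8$. Suppose that $w>6$, so that $n_4=n_6=0$. Since $\frac12+\frac{18}{49}<1$, we have $n_3>0$ by (\ref{weights}).

We are then in case (i) of Proposition \ref{nine}, and $c=1$ because $z\in L$. So $w\ge30$ and $\mu(L)=6/w^2\le\frac1{150}$. The set $J:=I\setminus(X_2\cup X_3)$ has at most $12$ elements, and $\mu(J)\ge\frac16-\frac1{150}=\frac4{25}$. For $p=5,7$ we have
\[ \mu(X_p\setminus A_p)\le\frac1{150}+\frac{12}{25p^2}<\frac1{p^2}, \]
so $n_5=n_7=0$ by (\ref{large}). Thus $\mu(J)\le\frac{12}{121}$, a contradiction.

\smallskip
\emph{Case 2: $n_2=n_3=0$.} From $1\le\frac{n_4}{16}+\frac{|E|}{64}+\frac{20-n_4-|E|}{25}$ we get
\[ 36n_4\ge320+39|E|. \]
So $n_4\ge9$ and $4\mid w$. Next, $|E|\ge4$: for $4\,\|\,w$ this is Proposition \ref{sixteen}(a), and otherwise $U_2\subseteq E$. Hence $n_4\ge14$ and $|E|\le6$. If $4\,\|\,w$, this contradicts $n_4+|E|\le16$. If $8\mid w$, then $|U_2|=4$, and Proposition \ref{sixteen}(b) gives $n_4\le10$. So this case does not occur.

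\smallskip
\emph{Case 3: $n_2=0$ and $n_3>0$.} By Proposition \ref{nine}, $w\ne6$. In cases (ii) and (iii) we have $\mu(X_3)=\frac14$ and $I=X_3\cup A_4$, so $n_4=12$. Then (ii) gives $n=18$ with the stated degrees, and (iii) gives $n=21$. It remains to exclude (i).

If $w=12$, then $c=1$, $n_4=10$ and $|U_2|=12$, contrary to Proposition \ref{sixteen}(a). So $w\ge24$. We have $\mu(L)\le\frac6{576}$ if $c=1$ and $\mu(L)\le\frac{42}{3600}$ if $c\ge4$. In both cases $\mu(L)<\frac1{80}$. Let $J:=I\setminus(X_3\cup A_4)$. Then
\begin{equation}\label{rest}
|J|\le14-n_4,\qquad\mu(L)+\mu(J)=\frac23-\frac{n_4}{16}.
\end{equation}
By (\ref{weights}), $\frac23\le\frac{n_4}{16}+\frac1{50}+\frac{14-n_4}{49}$. Hence $n_4\in\{9,10\}$, and $\mu(L)+\mu(J)$ is $\frac5{48}$ or $\frac1{24}$ respectively. Note that exactly two elements of $L$ lie in $U_2$.

Suppose that $4\,\|\,w$. Then $|U_2|=16$, and four elements of $X_3$ lie outside $U_2$. So $J\subseteq U_2$, and $m_j\ge20$ on $J$. This gives $\mu(L)+\mu(J)<\frac1{80}+\frac5{400}<\frac1{24}$, a contradiction.

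Suppose that $8\mid w$. Then $U_2\subseteq E\subseteq L\cup J$, so $|E|\le8$ and $|U_2|=4$. Two elements of $U_2$ have $m_i\ge24$, so $64\mu(U_2)<3$. Proposition \ref{sixteen}(b) now gives $|E|\ge7$. Therefore $J\cap E$ has two elements in $U_2$ and at least two outside $U_2$. If $16\mid w$, the former have $m_j\ge16$. If $8\,\|\,w$, the latter have $m_j\ge20$; in particular $w\ne24$.

For $n_4=9$ we obtain
\[ \mu(L)+\mu(J)<\tfrac1{80}+\tfrac2{256}+\tfrac2{64}+\tfrac1{25}<\tfrac5{48}, \]
contrary to (\ref{rest}).

For $n_4=10$ we have $|J|=4$ and $|E|=7$. Then $\mu(U_2)\ge\frac1{64}$ by Proposition \ref{sixteen}(b), which forces $8\,\|\,w$. Hence
\[ \mu(L)\ge\tfrac1{24}-\tfrac2{64}-\tfrac2{400}>\tfrac1{240}. \]
This is false for $c=1$, since $w\ge48$. For $c\ge4$, let $c'$ be the odd one of $c$ and $c+1$. Then $w\ge24c'$ and $1+c^2+(c+1)^2\le\frac{114}{49}c'^2$, so again $\mu(L)<\frac1{240}$. This excludes (i).

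\smallskip
\emph{The fusion algebra for $n=8$.} Order the indices so that the degrees are $1,1,2,2,2,2,3,3$. The last two rows of $s$ are given by Proposition \ref{four}. A row of norm $9$ is congruent to $g$ modulo $3$ and orthogonal to $g$. So it is $(1,1,*,*,*,*,0,0)$, with a permutation of $2,-1,-1,-1$ in the middle. All four possibilities must occur, and the second row is then determined by orthogonality. Thus $s$ is unique up to the order of its rows.

\smallskip
\emph{The fusion algebra for $n=18$.} Write $I=E\cup\{a,a'\}\cup A_4$. In the same way, the rows $a,a'$ are $(1,1,1,1,1,-2,0,\ldots,0)$ and $(1,1,1,1,-2,1,0,\ldots,0)$ in some order. By Proposition \ref{sixteen}(a), the rows in $A_4$ have entries $\pm1$ on $E\cup A_4$. By symmetry, a row in $E$ has entries $4$ on $A_3$ and $\pm3$ on $A_4$. It has norm $144$ and lies in $B_3$, so its entries on $E$ are $1$.

So the columns $b_x$, $x\in E$, have entries $\pm1$. Multiplication by $b_x$ preserves the form $\tau(ff')$ and the first entry, hence permutes the columns. The $b_x$ therefore form a Klein four-group $V$. It fixes $b_a$ and $b_{a'}$, and it acts freely on the columns $b_y$, $y\in A_4$, since these have no zero on $A_4$. Let $\sigma$ be the sum of the elements of $V$. It vanishes on $A_4$, by orthogonality with row $a$. Comparing entries, we find
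\begin{gather*}
b_a^2=\sigma+b_a+2b_{a'},\qquad b_ab_{a'}=2b_a+2b_{a'},\\
b_ab_y=\sigma b_y,\qquad b_y^2=b_1+b_a+b_{a'},
\end{gather*}
and the same with $a$ and $a'$ exchanged.

Let $b_y,b_{y'}$ lie in two different ones of the three free orbits. By these formulas and the symmetry of $N_{ijk}$, the product $b_yb_{y'}$ involves only the third orbit. Its first entry is $9$, and $\tau(b_y^2b_{y'}^2)=3$. Hence $b_yb_{y'}=(\sigma-b_1)b_{y''}$ for some $b_{y''}$ in the third orbit. The action of $V$ and the symmetry of $N_{ijk}$ now determine all structure constants.
\end{proof}

\section{Congruence multiplication tables}\label{seccmt}

Let $S$ satisfy (M1) and (M2). Following \cite{C}, we call $s$ a {\bf congruence multiplication table} if $g_is_{ij}\equiv g_ig_j\pmod w$ for all $i,j$, that is, if $S-gg^T/w$ has integer entries. For $\Lambda=\Zz$, the next lemma shows that the integrality of the structure constants is redundant in Cuntz's definition, which answers his Question (8).

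\begin{lem}\label{auto}
Let $S\in\Qz^{n\times n}$ satisfy {\rm(M1)}. If a subring $\Lambda\subseteq\Qz$ contains all $g_i$, all $m_i$ and the entries of $S-gg^T/w$, then it contains all $N_{ijk}$.
\end{lem}
\begin{proof}
The $l$-th entry of $c_j:=b_j-g_jb_1$ is $m_l(S_{lj}-g_lg_j/w)\in m_l\Lambda$. So $\tau(c_ic_jc_k)\in\Lambda$. This number differs from $N_{ijk}$ by a $\Lambda$-linear combination of numbers $\tau(b_ub_v)=\delta_{uv}$.
\end{proof}

\begin{thm}\label{cmt}
Let $(S,T)$ be a rational modular datum of any dimension $n>1$. Then $s$ is a congruence multiplication table if and only if the fusion algebra is that of the quantum double of $\Zz/2\Zz$ or of $S_3$.
\end{thm}
\begin{proof}
The matrices found above for $n=4$ and $n=8$ satisfy the congruence. Conversely, assume the congruence. If $w=2$, then $n=4$. So let $w>2$; by Theorem \ref{main} it suffices to show that $n=8$.

Put $Y:=\{i\mid\theta_i\ne1\}$. Equation (\ref{sts}) for $i=j=1$ gives
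\begin{equation}\label{gauss}
\Sigma:=\sum_{k\in Y}\frac{|\theta_k-1|^2}{m_k^2}=2-\frac{\xi+\bar\xi}{w}\ge2-\frac2w .
\end{equation}
Let $Y_r$ be the set of $i\in Y$ for which $g_i^2/w$ has denominator $r$. By Lemma \ref{twist} and Remark \ref{cyclo}, $Y=Y_1\cup\dots\cup Y_4$, with $\theta_i^3=1$ on $Y_3$ and $\theta_i=-1$ on $Y_4$. The exponent of $2$ in $w$ is odd if $Y_2\ne\emptyset$ and even if $Y_4\ne\emptyset$.

The entry $S_{ij}$ has the same denominator as $g_ig_j/w$, whose square is $(g_i^2/w)(g_j^2/w)$. For $i,j\in Y_r$ this denominator is $r$. Since $1\notin Y$, it follows that
\[ |Y_r|\le r^2-1\quad\text{and}\quad r\mid m_i\ \text{ for } i\in Y_r\qquad(r=2,3,4). \]
If $j\in Y_1$, then (\ref{row}) shows that $S_{jk}\ne0$ for some $k\in Y$. This is possible only if $k\in Y_4$ and $g_j^2/w$ is odd, and then $S_{jk}=\pm\frac12$ for all $k\in Y_4$. So if $Y_1\ne\emptyset$, then $1\le|Y_4|\le3$ and $|Y_1|\le3$.

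If $w=6$ and $n_2>0$, then $n=8$ by Proposition \ref{four}. Assume from now on that this is not the case. Then the contribution $3\mu(Y_3)$ of $Y_3$ to $\Sigma$ is at most $\frac23$. Indeed, for $n_3>0$ this is Proposition \ref{nine}, and otherwise $\mu(Y_3)\le\frac8{36}$.

Suppose that $n_2>0$. By Proposition \ref{four} we have $w\ge10$ and $Y\subseteq\{a,a'\}\cup Y_3$, and $a,a'$ together contribute $1$ to $\Sigma$. So $\Sigma\le\frac53$, contrary to (\ref{gauss}).

Hence $n_2=0$. If $Y_4=\emptyset$, then $\Sigma\le\frac23+3\cdot\frac4{16}<\frac32$, again contrary to (\ref{gauss}). So $Y_4\ne\emptyset$, $Y_2=\emptyset$, and $2^{2f}\,\|\,w$ with $f\ge1$. For $w=4$ the entries of $s$ are $\pm1$ by Proposition \ref{unique}, and the congruence fails. So $w\ge12$, and (\ref{gauss}) yields
\begin{equation}\label{need}
\mu(Y_4\cup Y_1)\ge\tfrac14\bigl(\tfrac{11}6-\tfrac23\bigr)=\tfrac7{24}.
\end{equation}
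We have $2^{f+1}\,\|\,m_i$ on $Y_4$ and $2^f\,\|\,m_i$ on $Y_1$. If $Y_1\ne\emptyset$, the left side of (\ref{need}) is at most $\frac3{16}+\frac3{36}$, which is too small. So $Y_1=\emptyset$. The numbers $\frac{15}{64}$, $\frac3{16}+\frac{12}{144}$ and $\frac4{16}$ are also less than $\frac7{24}$. This shows in turn that $f=1$, $n_4\ge4$ and $|Y_4|\ge5$.

Now Proposition \ref{sixteen}(a) applies. The rows in $A_4$ are distinct and congruent to $g$ modulo $4$, so their nonzero entries are not all $\pm1$. Hence $|U_2|=8$. Since $Y\cap U_2=Y_4$, the set $Z:=U_2\setminus Y$ has at most three elements. Adding the two equations (\ref{row}) for some $a\in A_4$, we get
\[ \sum_{k\in Z}4s_{ak}/m_k=\pm2. \]
Each term is a $2$-adic unit, so $Z=\{1,k\}$ has two elements. If $m_k=4$, then $4/w$ is an integer, which is false. If $m_k\ge12$, then the sum has absolute value at most $\frac13+1$. This contradiction completes the proof.
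\end{proof}

\begin{rem}
The finite order of $T$ is needed. Cuntz \cite{C} gives congruence multiplication tables of dimensions $12$ and $16$ with $T$-matrices of infinite order.
\end{rem}

\section{Some infinite sequences of rational modular data}

\subsection{Removing powers of 2 from denominators}

Let $\Lambda:=\Zz[\frac12]$.

\begin{defi}
A {\bf dyadic datum} is a pair $(S,T)$ as in Definition \ref{def} with $t_1=1$, where (M2) is weakened to $N_{ijk}\in\Lambda$.
\end{defi}

As before, $w$ and the degrees of a dyadic datum lie in $\Lambda$. The next construction is modelled on the operation $s\mapsto s^{+6}$ and on the sequence with two degrees in \cite[Sections 4 and 5]{C}.

\begin{prop}\label{ext}
Let $(S,T)$ be a dyadic datum of dimension $n$. Let $k\ge3$ be so large that all $2^kN_{ijl}$, all $2^{k-2}g_i$ and $2^{k-3}w$ are integers. Then there is a rational modular datum $(\tilde S,\tilde T)$ of dimension $n+5(4^k-1)$ and size $(4^kw)^2$, where $\tilde T$ arises from $T$ by adding entries $\pm1$ and $\tilde t_1=1$. If the structure constants of $S$ are nonnegative, then so are those of $\tilde S$.
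\end{prop}
\begin{proof}
Let $H$ be an elementary abelian group of order $4^k$, written multiplicatively. Identify its character group with $\mathbb{F}_4^k$. Each character $\alpha\ne1$ lies on a unique $\mathbb{F}_4$-line $\ell_\alpha$ through the origin; let $\ell_\alpha^\perp\le H$ be its annihilator, of index $4$.

The new indices are the elements $x\in H$, the old indices $i\ne1$, and the pairs $(\alpha,u)$ with $\alpha\ne1$ and $u\in H/\ell_\alpha^\perp$. The first index is $1\in H$. Define a symmetric matrix by
\begin{gather*}
\tilde S_{xy}=\frac1{4^kw},\qquad\tilde S_{xi}=\frac{S_{1i}}{2^k},\qquad\tilde S_{ij}=S_{ij},\qquad
\tilde S_{x,(\alpha,u)}=\frac{\alpha(x)}{2^{k+1}},\\
\tilde S_{(\alpha,u),(\beta,v)}=\tfrac14\alpha(v)\beta(u)\quad\text{if }\ell_\alpha=\ell_\beta,
\end{gather*}
all other entries being zero. Put $\tilde t_x=1$, $\tilde t_i=t_i$ and $\tilde t_{(\alpha,u)}=\alpha(u)$.

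Write $e_j$ for the standard basis vectors, and let $f_\alpha:=2^{-k}\sum_x\alpha(x)e_x$. On the span of $f_1$ and the $e_i$, the new pair acts as $(S,T)$. For each line $\ell$, the $f_\alpha$ and $e_{(\alpha,u)}$ with $1\ne\alpha\in\ell$ span an invariant subspace, on which
\[ \tilde Sf_\alpha=\tfrac12\sum_ue_{(\alpha,u)},\qquad
\tilde Se_{(\alpha,u)}=\tfrac12f_\alpha+\tfrac14\sum_{1\ne\beta\in\ell}\sum_v\alpha(v)\beta(u)e_{(\beta,v)}. \]
This action depends neither on $k$ nor on $(S,T)$. For $k=n=1$ our formulas define the modular datum of the quantum double of $(\Zz/2\Zz)^2$. Hence $\tilde S^2=(\tilde S\tilde T)^3=1$ in general.

Multiplication by the column $\tilde b_x$ sends $\tilde b_y$, $\tilde b_i$, $\tilde b_{(\alpha,u)}$ to $\tilde b_{xy}$, $\tilde b_i$, $\tilde b_{(\alpha,xu)}$. So the structure constants involving $x$ are $0$ or $1$. Verlinde's formula further gives
\[ \tilde N_{ijl}=2^kN_{ijl},\qquad\tilde N_{i,j,(\alpha,u)}=0,\qquad
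\tilde N_{i,(\alpha,u),(\beta,v)}=2^{k-2}g_i\,\delta_{\alpha\beta}. \]
The constant for three pairs $(\alpha,u),(\beta,v),(\gamma,v')$ vanishes unless $\alpha\beta\gamma=1$. In that case the rows in $H$ contribute $2^{k-3}w$. The other rows contribute only if $\alpha,\beta,\gamma$ lie on one line $\ell$, and then they give
\[ 2^{k-3}\sum_{1\ne\delta\in\ell}\delta(uvv')\in\{3\cdot2^{k-3},\,-2^{k-3}\}. \]
As $w\ge1$, the total is a nonnegative integer.
\end{proof}

\begin{thm}\label{cofinite}
Rational modular data with nonnegative structure constants exist in all but finitely many dimensions.
\end{thm}
\begin{proof}
The quantum doubles of $S_3$, $S_4$, $D_4$ and $(\Zz/2\Zz)\wr S_4$ have rational $S$-matrices \cite[Section 3]{C}, nonnegative structure constants and $t_1=1$. Their dimensions are $8$, $21$, $22$ and $325$. The numbers $8$ and $22$ generate the units modulo $15$, so the dimensions of their tensor products cover all residues modulo $15$. Proposition \ref{ext} with $k=3$ or $k=4$ raises the dimension by $315$ or $1275$, and it may be applied repeatedly. Finally, $\gcd(315,1275)=15$.
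\end{proof}

\subsection{Prescribed divisors of the size}

We need an elementary version of Witt's theorem over $\Lambda$.

\begin{lem}\label{witt}
Let $u\in\Lambda^d$ and $v\in\Lambda^N$ have the same length, and suppose that each has a coordinate which is a unit of $\Lambda$. If $3N\ge d+4$, then some orthogonal matrix over $\Lambda$ maps $(u,0)\in\Lambda^{4N}$ to $\frac12(v,v,v,v)$.
\end{lem}
\begin{proof}
Half of a $4\times4$ Hadamard matrix takes $\frac12(v,v,v,v)$ to $(v,0,0,0)$. So we may regard $u$ and $v$ as vectors in $\Lambda^{4N}$ with disjoint supports which leave four coordinates unused.

Let $M:=|u|^2$, and let $\delta\in2^{\Zz}$ satisfy $M/2<\delta\le M$. Since $u$ has a unit coordinate, the $\Lambda$-points are dense in the hyperplane $y\cdot u=M-\delta$, which contains $(1-\delta/M)u$. So there is such a point $y$ with $|y|^2<M/2$ and support inside that of $u$. Choose $y'$ for $v$ in the same way.

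By the four-square theorem we can use the unused coordinates to extend $y+y'$ to a vector $x\in\Lambda^{4N}$ with $|x|^2=M$. Then $|x-u|^2=|x-v|^2=2\delta$. The reflections along $x-u$ and $x-v$ are therefore defined over $\Lambda$, and they map $u$ to $x$ and $x$ to $v$.
\end{proof}

\begin{thm}\label{primes}
Every positive integer divides the size of some rational modular datum with $T^2=1$ and nonnegative structure constants.
\end{thm}
\begin{proof}
Fix an odd number $q\ge3$, let $\nu$ be large, and put $P:=q^\nu$ and $w:=P^2$. By Proposition \ref{ext}, it suffices to construct a dyadic datum with this value of $w$, with $T^2=1$ and with nonnegative structure constants.

\smallskip
\emph{Step 1: the congruence.} The matrices
\[ S_1=\frac14\begin{pmatrix}0&2&2&2&2\\2&3&-1&-1&-1\\2&-1&3&-1&-1\\2&-1&-1&-1&3\\2&-1&-1&3&-1\end{pmatrix},\qquad T_1=\diag(1,1,1,-1,-1) \]
satisfy $S_1^2=(S_1T_1)^3=1$. Indeed, they act as two different transpositions on the vectors $(1,0,0,0,0)$, $\frac12(0,1,1,1,1)$, $\frac12(0,1,1,-1,-1)$, and they agree on the orthogonal complement.

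Let $(S_0,T)$ be the direct sum of six copies of $(S_1,T_1)$ and one copy of $((1),(1))$. Let $f_1,\ldots,f_7$ be the first basis vectors of the seven summands, so $f_1=e_1$. By the four-square theorem there is an integer vector
\[ z=f_1+f_2+a_3f_3+\dots+a_6f_6+f_7\quad\text{with }|z|^2=2P. \]
Then $z':=S_0z$ satisfies $z\cdot z'=1$ and $z'_1=0$. The reflection $O:=1-zz^T/P$ commutes with $T$. Hence
\[ S:=OS_0O=S_0-z'z'^T+(z-Pz')(z-Pz')^T/w \]
is symmetric and satisfies $S^2=(ST)^3=1$. Its first column is $g/w$, where $g:=z-Pz'+wS_0e_1$. We have $g_1=1$, and $S-gg^T/w$ has entries in $\Lambda$.

Write $g=(1,u_+,Pu_-)$, where $u_+\in\Lambda^{18}$ and $u_-\in\Lambda^{12}$ belong to the indices $i\ne1$ with $t_i=1$ and $t_i=-1$. In the second summand, $u_+$ has a coordinate $1$ and $u_-$ has a coordinate $-\frac12$. From $|g|^2=w^2$ and $g^TTg=w$ we get
\[ M_+:=|u_+|^2=\frac{(w-1)(w+2)}2,\qquad M_-:=|u_-|^2=\frac{w-1}2 . \]

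\smallskip
\emph{Step 2: the degrees.} Let $M$ be one of the integers $M_\pm$, and put $K:=M/(16\nu q^2)$. For large $\nu$ we have $K>1$. We claim that $M$ is a sum of numbers $4^aq^{2b}\in[K,q^2K]$ with $a,b\ge0$, at least one of which has $b=0$.

Let $B$ be minimal with $q^{2B}\ge K$, so $1\le B\le2\nu$. For $0\le b<B$ choose $a_b\ge0$ with $K\le4^{a_b}q^{2b}<4K$. Since $q$ is odd, we can successively choose $c_0,\ldots,c_{B-1}\in\{1,\ldots,q^2\}$ with
\[ \sum_{b<B}c_b4^{a_b}q^{2b}\equiv M\pmod{q^{2B}}. \]
The left side is less than $2\nu q^2\cdot4K=M/2$. The difference is thus a sum of copies of $q^{2B}$, and the claim follows.

The sum has at least $M/(q^2K)=16\nu$ terms. Let $v_\pm$ be the vector of their positive square roots. Add one-dimensional summands with $S=T=\pm1$, and apply Lemma \ref{witt} to $u_+,v_+$ and to $u_-,v_-$. This gives an orthogonal matrix over $\Lambda$ which fixes $e_1$ and commutes with $T$. We conjugate $S$ by it.

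The relations and the congruence of Step 1 are preserved. The entries $g_i$, $i\ne1$, now have the form $2^{a-1}q^b$ with $q^b<w$, or $2^{a-1}q^bP$ with $q^b<P$. So (M1) holds and $m_i=w/g_i\in\Lambda$. By Lemma \ref{auto} we have a dyadic datum.

\smallskip
\emph{Step 3: the signs.} Both $M_+$ and $wM_-$ are at least $w^2/4$. So $g_i^2\ge w^2/(256\nu q^2)$, that is, $m_i\le m:=16q\sqrt\nu$ for all $i\ne1$. For $i,j,k\ne1$ we obtain
\[ N_{ijk}=\frac w{m_im_jm_k}+\sum_{l\ne1}m_lS_{li}S_{lj}S_{lk}\ge\frac{q^{2\nu}}{m^3}-m, \]
which is positive for large $\nu$. The remaining constants are $N_{1jk}=\delta_{jk}$.
\end{proof}

\section{Open questions}

\begin{enumerate}
\item Which dimensions are missing in Theorem \ref{cofinite}? The first case which is not decided here is $23$.
\item Which fusion algebras occur in dimensions $21$ and $22$?
\item What is the smallest dimension of a rational modular datum whose size has a prime divisor $p\ge5$?
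\item Can the method be extended to the integral modular data of \cite{C} whose size is not a square?
\end{enumerate}

\begin{thebibliography}{9}

\bibitem{ABPP} M.~A. Alekseyev, W.~Bruns, S.~Palcoux and F.~V. Petrov, \emph{Classification of integral modular data up to rank 13}, arXiv:2302.01613.

\bibitem{Atlas} J.~Berean-Dutcher, C.~C\'ordova, J.~Parra-Martinez and R.~Tuddenham, \emph{The Anyon Atlas}, arXiv:2610.25439.

\bibitem{BNRW} P.~Bruillard, S.-H. Ng, E.~C. Rowell and Z.~Wang, \emph{Rank-finiteness for modular categories}, J. Amer. Math. Soc. \textbf{29} (2016), 857--881.

\bibitem{C} M.~Cuntz, \emph{Integral modular data and congruences}, J. Algebraic Combin. \textbf{29} (2009), 357--387; arXiv:math/0611233.

\bibitem{G} T.~Gannon, \emph{Modular data: the algebraic combinatorics of conformal field theory}, J. Algebraic Combin. \textbf{22} (2005), 211--250.

\bibitem{NRW} S.-H. Ng, E.~C. Rowell and X.-G. Wen, \emph{Classification of modular data up to rank 12}, arXiv:2308.09670.

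\bibitem{Si} G.~Singh, \emph{Classification of homogeneous Fourier matrices}, arXiv:1610.05353.

\bibitem{SZ} Y.~Sommerh\"auser and Y.~Zhu, \emph{On the central charge of a factorizable Hopf algebra}, arXiv:0906.3471.

\end{thebibliography}

\end{document}
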